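\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\gb}{\overline{g}}
\newcommand{\hb}{\overline{h}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\vep}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\begin{document}
\title[Flows from measurable metrics]{Existence and Uniqueness for Higher-Order Geometric Flows from Measurable Metrics}
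\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove short-time existence and uniqueness for higher-order curvature flows, including the modified ambient obstruction flows, when the initial metric is only measurable and has small mean oscillation. The metric may be unbounded, and no gauge is imposed on the solution. Conversely, every solution whose speed satisfies a small Carleson condition has an initial metric of this kind and is determined by it.
\end{abstract}

\maketitle

\section{Introduction}

Let $T^g$ be a natural symmetric two-tensor built from the curvature of a metric $g$. On a closed manifold $M$, the flow by $T$ from a metric $h$ is the problem
\begin{equation}\tag{$\ast$}\label{pure}
\left\{\begin{aligned}\partial_t g&=T^g\\ g(0)&=h.\end{aligned}\right.
\end{equation}
When $T$ has order four or more, as it does for the gradients of quadratic curvature functionals and for the ambient obstruction tensor, the standard existence and uniqueness theorems require several derivatives of $h$. Scaling suggests that none should be needed. In this paper we solve \eqref{pure} uniquely for a scale-invariant class of measurable metrics, and we identify the flows that arise.

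For smooth $h$ one follows DeTurck \cite{De}. One chooses a vector field $W$, depending on $g$ and on a smooth background metric $\gamma$, for which the adjusted flow
\begin{equation}\tag{$\ast\ast$}\label{adj}
\left\{\begin{aligned}\partial_t g&=T^g+\mathcal L_Wg\\ g(0)&=h\end{aligned}\right.
\end{equation}
is parabolic, and pulls its solution back by the flow $\varphi_t$ of $-W$. For rough $h$, two difficulties remain after \eqref{adj} has been solved. First, \eqref{pure} does not smooth. If $\gb$ is a smooth solution and $\Phi$ is a $C^1$ diffeomorphism, then $\Phi^*\gb(t)$ is the only reasonable solution from $\Phi^*\gb(0)$, and in general it is merely continuous. A solution must therefore come with its own smooth structure. Second, the natural bound for $\nabla W$ is of order $1/t$, which is not integrable. So even for continuous $h$ it is not evident that $\varphi_t$ carries the initial condition over to \eqref{pure}.

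We consider the tensors studied by Bahuaud and Helliwell \cite{BH1,BH2},
\begin{equation}\label{ansatz}
T^g=(-1)^{k+1}c\bigl(\Delta^kRic+a\,\Delta^kS\,g-b\,\Delta^{k-1}\nabla^2S\bigr)+T_{2k+1}.
\end{equation}
Here $k\ge0$, $b=0$ if $k=0$, $S$ is the scalar curvature, and $T_{2k+1}$ is a linear combination of contractions of $g\otimes\nabla^{j_1}Rm\otimes\dots\otimes\nabla^{j_l}Rm$ with $l\geq 0$ and $j_i\le2k-1$. The \emph{weight} of such a term is $\sum(j_i+2)$. The leading terms have weight $2k+2$, and in the examples just mentioned so do all the others.

The oscillation of $h$ will be measured on balls that are adapted to $h$ itself. For inner products $A,A'$ on a vector space put
\[
\tilde\dd(A,A')=\min\{\lambda: e^{-\lambda}A\le A'\le e^\lambda A\},\qquad \dd=\min\{1,\tilde\dd\}.
\]
These are distance functions, invariant under linear isomorphisms. Let $D$ be the connection of $\gamma$. For $0<\vep\le\frac18$ and $0<R\le1$, an \emph{$(\vep,R)$-ladder} is a family $(A_r)_{0<r\le R}$ of Lipschitz metrics on $M$ such that
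\begin{equation}\label{ladder}
R\gamma\le A_R\le R^{-1}\gamma,\qquad \tilde\dd(A_s,A_r)\le\vep\,|\log (s/r)|,\qquad r|DA_r|_{A_r}\le\vep .
\end{equation}
Write $\lambda B_r(x)$ for the open $A_r$-ball of radius $\lambda r$ about $x$. We call $A$ a ladder \emph{for} a measurable metric $h$ if
\begin{equation}\label{bmo}
\int_{B_r(x)}\dd(h,A_r)^2\,dv^{A_r}\le\vep^2r^n\qquad\text{for all }x\in M,\ r\le R.
\end{equation}
Let $\cM(\vep,R)$ be the set of such $h$. Let $\osc(h)$ be the infimum of the $\vep$ for which $h\in\cM(\vep,R)$ for some $R$.

Continuous metrics have $\osc(h)=0$, and their small $L^\infty$ perturbations have small $\osc(h)$. We also have $\osc(e^{2f}h')=0$ whenever $h'$ is uniformly equivalent to $\gamma$ and $f,h'$ have vanishing mean oscillation (Proposition \ref{examples}). This includes $f,h'\in W^{1,n}$, and so $f,h'\in W^{2,2}$ in dimension four. The function $f$ may be unbounded above and below.

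A \emph{Sobolev homeomorphism} is a homeomorphism that lies, together with its inverse, in $W^{1,p}$ for some $p>n$. An \emph{$\vep$-solution} of \eqref{pure} on $(0,\tau]$ is a family of measurable metrics $\Phi^*\gb(t)$ on $M$ with the following properties.
\begin{itemize}
\item[(S1)] $\Phi:M\to\Mb$ is a Sobolev homeomorphism onto a smooth manifold, and $\gb$ is a smooth solution of $\partial_t\gb=T^{\gb}$ on $\Mb\times(0,\tau]$.
\item[(S2)] $\Phi^*\gb(t)\to h$ in measure as $t\to0$.
\item[(S3)] For some background metric on $\Mb$, some $R>0$ and some sequence $t_j\to0$, we have $\gb(t_j)\in\cM(\vep,R)$.
\end{itemize}
The map $\Phi$ does not depend on time, and no bound on the curvature of $\gb$ is assumed. Condition (S3) is automatic if $\gb(t)$ converges uniformly to a continuous metric. Our main result is the following.

\begin{main}\label{thmA}
Let $n\geq2$, $c>0$, $b\in\bR$ and $a>-\frac1{2(n-1)}$, and suppose that no term of $T_{2k+1}$ has weight above $2k+2$. There are constants $0<\vep_0<\vep_1$, depending only on $n$ and $T$, with the following property. On any closed $n$-manifold and for any $h\in\cM(\vep_0,R)$, problem \eqref{pure} has an $\vep_1$-solution $\Phi^*\gb$ on an interval $(0,\tau]$. Any two $\vep_1$-solutions agree on their common interval, and $\Phi$ is unique up to composition with a smooth diffeomorphism. Moreover
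\[
|\nabla^jRm^{\gb(t)}|\le C_j\,t^{-\frac{j+2}{2k+2}}\qquad(j\ge0),
\]
where $\tau$ and the $C_j$ depend on $h$ only through $R$.
\end{main}

For smooth $h$ and solutions smooth up to $t=0$, this is the theorem of Bahuaud and Helliwell \cite{BH1,BH2}. Streets \cite{Str} and Bour \cite{Bo} treated fourth-order cases. Kotschwar \cite{Ko} gave a second proof of uniqueness, and \cite{BGIM} treats the obstruction flow on complete manifolds of bounded geometry. To our knowledge, for $k\ge1$ Theorem \ref{thmA} is new already for continuous $h$. The nearest higher-order result is that of He and Zeng \cite{HZ} on the Calabi flow from K\"ahler metrics that are $L^\infty$-close to a smooth one.

More is known for the Ricci flow. Simon \cite{Si} and Koch and Lamm \cite{KL} solved the adjusted flow from metrics $L^\infty$-close to a smooth metric. Lamm and Simon \cite{LS} and Chu and Lee \cite{CL} did so for uniformly equivalent metrics in critical Sobolev spaces. Burkhardt-Guim \cite{BG} proved that a continuous metric determines a Ricci flow up to isometry, the initial metric being attained after time-dependent diffeomorphisms. Proposition \ref{weakunique} below is modelled on her theorem. Topping and Yin \cite{TY} start the flow on surfaces from measures, and Flower, Lee and Schulze \cite{FLS} prove uniqueness from singular spaces under curvature assumptions. Solving parabolic equations from BMO data by means of Carleson measures is an idea of Koch and Tataru \cite{KT}, which Huang and Wang \cite{HW} applied to polyharmonic maps.

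The smooth theory needs no restriction on weights. Proposition \ref{sharp} shows that Theorem \ref{thmA} fails without it, and that small oscillation cannot be replaced by two-sided bounds on $h$. Condition (S3) cannot be omitted either. We do not treat the borderline value $a=-\frac1{2(n-1)}$.

The proof has three steps, and $T$ is as in Theorem \ref{thmA} in all of them. The first step solves the adjusted flow, with $W$ given by \eqref{W} below.

\begin{main}\label{thmB}
There is $\vep_2=\vep_2(n,T)>0$ such that for every $h\in\cM(\vep_2,R)$ the adjusted flow has a smooth solution $g$ on $M\times(0,\tau]$ with $g(t)\to h$ almost everywhere. The time $\tau$ depends on $h$ only through $R$. The solution is unique among the controlled solutions of Section \ref{sec-adj}, and it is the classical solution if $h$ is smooth. On $\cM(\vep_2,R)$, the map $h\mapsto g$ is continuous from convergence in measure to $C^\infty_{\rm loc}(M\times(0,\tau])$.
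\end{main}

The second step removes the gauge. It rests on a nonlinear counterpart of the Fefferman--Stein description of BMO \cite{FS}. Put $m=k+1$ and $\rho(t)=t^{1/2m}$. For a smooth solution $\gb$ of $\partial_t\gb=T^{\gb}$ on $M\times(0,\tau]$, let $\overline B(x,t)$ be the $\gb(t)$-ball of radius $\rho(t)$ about $x$, and set
\[
\ee=\sum_{i=0}^m t\rho(t)^i|\nabla^i\partial_t\gb|,\qquad
[\gb]^2=\limsup_{t\to0}\,\sup_x\Bigl(\ee(x,t)^2+\rho(t)^{-n}\int_0^t\!\!\int_{\overline B(x,t)}\ee^2\,dv^{\gb(s)}\frac{ds}s\Bigr).
\]
The number $[\gb]$ is an isometry invariant of the flow.

\begin{main}\label{thmC}
There are constants $C$ and $\vep_3>0$, depending only on $n$ and $T$, such that the following hold.
\begin{itemize}
\item[(i)] The solution of Theorem \ref{thmA} satisfies $[\gb]\le C\osc(h)$.
\item[(ii)] If $\gb$ is any smooth solution on $M\times(0,\tau]$ with $[\gb]<\vep_3$, then $\gb(t)$ converges in measure to a metric $\hb$ with $\osc(\hb)\le C[\gb]$. Moreover $\gb$ is the solution that Theorem \ref{thmA} assigns to $\hb$.
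\end{itemize}
\end{main}

Thus, up to Sobolev homeomorphisms, the metrics with $\osc(h)=0$ are exactly the initial values of the flows with $[\gb]=0$. The third step proves uniqueness. Its main point is that a Sobolev isometry between two initial metrics induces a smooth isometry between their flows.

The ambient obstruction tensor $\mathcal O_n$ has the form \eqref{ansatz} with $k=\frac n2-1$, $c>0$ and $a=-\frac1{2(n-1)}$ \cite{BH2}, and each of its terms has weight $n$. Theorem \ref{thmA} and Proposition \ref{examples} therefore give the following special case.

\begin{main}
Let $n\ge4$ be even and $\alpha>0$. Let $h=e^{2f}h'$, where $h'$ is uniformly equivalent to a smooth metric and $f,h'$ have vanishing mean oscillation. Then the flow
\[
\partial_tg=\mathcal O_n+(-1)^{\frac n2}\alpha(\Delta^{\frac n2-1}S)g,\qquad g(0)=h
\]
has a unique short-time $\vep_1$-solution. In particular this holds for every continuous metric.
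\end{main}

Section \ref{sec-back} collects facts about the smooth flows and about ladders. Theorem \ref{thmB} is proved in Section \ref{sec-adj}. Section \ref{sec-exist} contains the estimates of Theorem \ref{thmC} and the existence part of Theorem \ref{thmA}, and Section \ref{sec-unique} completes both theorems. The examples are in Section \ref{sec-ex}.

\section{Background}\label{sec-back}

We may assume that $M$ is connected. A constant is \emph{universal} if it depends only on $n$ and $T$. We write $C$ for a universal constant, $C_N$ for a constant bounded by a universal polynomial in $N$, and $C(\cdots)$ for one that depends in any way on the listed quantities as well. A parameter $\vep$ or $\eta$ is \emph{small} if it lies below a bound depending on $n$, $T$ and the auxiliary parameters $N,\theta,p$ in use. A scale $r$ is \emph{small} if $r\le r_0$, where $r_0$ may also depend on $(M,\gamma)$, $R$ and $\vep$. We always take $r_0\le\min\{R^8,\vep^4\}$.

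\subsection{Smooth solutions}

We use the following theorem of \cite{BH2}. See also \cite{Ko}, and \cite{RB} for $k=0$.

\begin{thm}\label{BH}
Two smooth solutions of $\partial_tg=T^g$ on $M\times[t_0,t_1]$ that agree at $t_0$ are equal.
\end{thm}

Let $V=\tr_g(\nabla^g-D)$, and define
\begin{equation}\label{W}
W=(-1)^k\tfrac c2\bigl(\Delta^kV-b\,\nabla\Delta^{k-1}S\bigr).
\end{equation}
On symmetric tensors $u$, the linearizations of $2Ric-\mathcal L_Vg$ and of $S$ have principal symbols $|\xi|^2u$ and $|\xi|^2\tr u-u(\xi,\xi)$. The terms containing $b$ cancel, so the symbol of $-(T^g+\mathcal L_Wg)$ is
\[
\sigma_\xi u=c|\xi|^{2k}\Bigl(\tfrac12|\xi|^2u+a\bigl(|\xi|^2\tr u-u(\xi,\xi)\bigr)g\Bigr).
\]
In the spirit of \cite{Bo,Ko} we weight the trace separately. Let $u^\circ$ be the trace-free part, and put $\langle u,u\rangle=|u^\circ|^2+\kappa(\tr u)^2$. For $|\xi|=1$,
\[
c^{-1}\langle\sigma_\xi u,u\rangle=\tfrac12|u^\circ|^2+\kappa\bigl(\tfrac12+a(n-1)\bigr)(\tr u)^2-\kappa an\,u^\circ(\xi,\xi)\tr u .
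\]
This is positive definite for a small $\kappa>0$, which we fix. So \eqref{adj} is a strongly parabolic quasilinear system. For smooth $h$ it has a unique smooth solution, which continues as long as $g$, $g^{-1}$ and the derivatives of $g$ stay bounded. We also use the interior Schauder and $L^2$ estimates for linear parabolic systems; see \cite{Ei,So}.

\subsection{Adapted charts}

Let $U_s(y)\subset\bR^n$ denote the Euclidean ball, and put $U_N=U_N(0)$ and $Q_N=U_N\times(0,1]$. Let $A$ be an $(\vep,R)$-ladder. An \emph{adapted chart at $(x,r)$} is a map $\psi(z)=\exp^\gamma_x(rLz)$, where $L:\bR^n\to T_xM$ is linear and $\dd(L^*A_r(x),\delta)\le\vep$. Unless we say otherwise, $L^*A_r(x)=\delta$.

In such a chart we always rescale. A metric $g$ becomes $r^{-2}\psi^*g$, times are divided by $r^{2m}$, scales by $r$, and measures by $r^n$. The rescaled objects keep their names. Condition \eqref{bmo} and the last two conditions of \eqref{ladder} are unchanged.

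\begin{lemma}\label{chart}
Let $N\ge4$, and let $\vep$ and $r$ be small. An adapted chart embeds $U_{6N}$. There $dv^\gamma$ is within a factor $2$ of a constant multiple of Lebesgue measure, and the Christoffel symbols of $D$ satisfy $\|\Gamma\|_{C^{10m}}\le r^{1/2}$. Let $A'$ be any $(\vep,R)$-ladder, with balls $B'$. If $y\in U_{2N}$, $s\le1$ and $\dd(A'_s(y),\delta)\le\frac12$, then
\[
\dd(A'_s(z),A'_s(y))\le C\vep\,\frac{|z-y|}{s}\quad\text{for }|z-y|\le4Ns,\qquad U_{s/2}(y)\subset B'_s(y)\subset U_{2s}(y).
\]
\end{lemma}

\begin{proof}
By \eqref{ladder}, $r^{1/4}\gamma\le A_r\le r^{-1/4}\gamma$. So $L$ and $L^{-1}$ have norm at most $2r^{-1/8}$ with respect to $\gamma$. Transforming from normal coordinates gives $|\partial^j\Gamma|\le C(j,\gamma)r^{5/8}$, and the first assertions follow. On any ball about $y$ in which $\dd(A'_s,\delta)<1$, we have $|\partial A'_s|\le C(\vep/s+r^{1/2})\le C\vep/s$. For small $\vep$ such a ball can therefore be enlarged to radius $4Ns$. The inclusions follow by comparing lengths.
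\end{proof}

In particular, if $A$ is a ladder for $h$, then
\begin{equation}\label{HN}
\dd(A_s,\delta)\le\vep(CN+|\log s|)\ \text{ on }U_{4N},\qquad H_N:=\int_{U_{2N}}\dd(h,\delta)^2\le C_N\vep^2 .
\end{equation}
The lemma also gives $\vol_\gamma(10B_r(x))\le C\vol_\gamma(\frac12B_r(x))$. The metrics $r^{-2}A_r$ decrease in $r$, and if $s\le2r$ and $B_s(y)$ meets $B_r(x)$, then $B_s(y)\subset10B_r(x)$. Hence Vitali's covering argument applies, and the Lebesgue density theorem for $dv^\gamma$ holds for the balls of any ladder with small $\vep$ \cite[Chapter I]{Ste}.

\subsection{Metrics of small mean oscillation}

In this subsection $A$ is an $(\vep,R)$-ladder for $h$, and $\vep$ and all scales are small.

\begin{lemma}\label{basic}\
\begin{itemize}
\item[(a)] $\limsup_{r\to0}\dd(A_r,h)\le C\vep$ almost everywhere, and uniformly if $h$ is continuous.
\item[(b)] If $A'$ is another $(\vep,R)$-ladder for $h$, then $\dd(A_r,A'_r)\le C\vep$.
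\item[(c)] If $\dd(h',A_s)\le\vep$ on $M$ for some $s\le r_0$, then $h'\in\cM(C\vep,r_0)$.
\item[(d)] The metric $h$ is a limit in measure of smooth metrics in $\cM(C\vep,r_0)$.
\item[(e)] If metrics $h_j$ with $(\vep,R)$-ladders $A^j$ converge in measure to a metric $h'$, then a subsequence of $A^j$ converges locally uniformly to an $(\vep,R)$-ladder for $h'$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By Lusin's theorem, almost every $x$ is a density point of a compact set on which $h$ is continuous. For small $r$, \eqref{bmo} gives a point $y\in B_r(x)$ of that set with $\dd(h(y),A_r(y))\le C\vep$. In normal coordinates at $x$ we have $\dd(A_r(y),A_r(x))\le C\vep$ and $\dd(h(y),h(x))\to0$. For continuous $h$, take the compact set to be $M$.

(b) Suppose $\dd(A_r(x),A'_r(x))\le\frac12$. In the chart at $(x,r)$, both $A_1$ and $A'_1$ are within $C\vep$ of constants on $U_{1/2}$, and within $C\vep$ of $h$ in mean there. So $\dd(A_r(x),A'_r(x))\le C\vep$. Since $M\times(0,r_0]$ is connected, the continuous function $\dd(A_r(x),A'_r(x))$ is either at most $C\vep$ everywhere or above $\frac12$ everywhere. Part (a) excludes the second case.

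(c) We use the ladder $A_{\max\{r,s\}}$. Condition \eqref{bmo} is clear for $r\le s$. For $r>s$, choose a maximal disjoint family of balls $\frac12B_s(y_i)$ with $y_i\in B_r(x)$. The $B_s(y_i)$ cover $B_r(x)$ and lie in $2B_r(x)$. Hence
\[
\int_{B_r(x)}\dd(A_s,h)^2dv^\gamma\le C\vep^2\sum\vol_\gamma(\tfrac12B_s(y_i))\le C\vep^2\vol_\gamma(B_r(x)).
\]
Now use $\dd(h',A_r)\le\vep+\dd(A_s,h)+\dd(h,A_r)$.

(d) Let $C_1$ exceed the constant in (a). Put $h_s=h$ where $\dd(h,A_s)\le C_1\vep$, and $h_s=A_s$ elsewhere. Then $h_s\to h$ almost everywhere. A fine enough mollification of $h_s$ is within $s$ of $h_s$ in $L^1$ and within $2C_1\vep$ of $A_s$ everywhere. Apply (c).

(e) This follows from the Arzel\`a--Ascoli theorem and Fatou's lemma.
\end{proof}

The next lemma is a stopping time argument. It is what lets us dispense with bounds on $h$.

\begin{lemma}\label{cover}
Let $0<\theta\le\frac14$. In an adapted chart there are countably many balls $B_{s_i}(y_i)$ with $s_i\le1$, on each of which $\dd(A_{s_i},\delta)\le\theta$, such that $\sum s_i^n\le C\theta^{-2}H_N$ and
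\[
\{(y,s)\in U_N\times(0,1]:\dd(A_s(y),\delta)\ge\theta/2\}\subset\bigcup_iB_{s_i}(y_i)\times(0,s_i].
\]
\end{lemma}

\begin{proof}
For $y$ in the projection of the set on the left, let $s(y)$ be the largest $s$ for which $(y,s)$ belongs to it. By \eqref{HN}, $s(y)\le\frac1{10}$, and so $\dd(A_{s(y)}(y),\delta)=\theta/2$. Lemma \ref{chart} and \eqref{bmo} give
\[
\int_{U_{s(y)/2}(y)}\dd(h,\delta)^2\ge C^{-1}\theta^2s(y)^n.
\]
Vitali's lemma selects disjoint balls $U_{s(y_i)/2}(y_i)$ such that every $U_{s(y)/2}(y)$ meets one of them with $s(y)\le2s(y_i)$. By Lemma \ref{chart}, the scales $s_i=4s(y_i)$ have the required properties.
\end{proof}

Iterating gives an inequality of John--Nirenberg type.

\begin{lemma}\label{JN}
Let $p<\infty$. For small $\vep$ we have $\int_{U_N}(|h|+|h^{-1}|)^p\le C(p)N^n$ in adapted charts. Consequently $h$ and $h^{-1}$ are bounded in $L^p(M,\gamma)$, uniformly for $h\in\cM(\vep,R)$.
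\end{lemma}

\begin{proof}
Let $\omega_j$ be the supremum, over all $B_r(x)$ with $r\leq r_0$, of the $dv^\gamma$-proportion of $B_r(x)$ on which $\sup_{s\le r}\tilde\dd(A_s,A_r)>j$. Apply Lemma \ref{cover} with $N=4$ and $\theta=\frac14$. If $\tilde\dd(A_s,A_1)>j+1$ at $y\in B_1(0)$, then $y\in B_{s_i}(y_i)$ and $s\le s_i$ for some $i$, and $\tilde\dd(A_s,A_{s_i})>j$ at $y$. Hence $\omega_{j+1}\le C\vep^2\omega_j$, and so $\omega_j\le(C\vep^2)^j$. By Lemma \ref{basic}(a), $\tilde\dd(h,A_r)\le1+\sup_{s\le r}\tilde\dd(A_s,A_r)$ almost everywhere. So $\exp(p\,\tilde\dd(h,A_r))$ has mean at most $C(p)$ on each $B_r(x)$. Finally, cover $U_N$ or $M$ by such balls.
\end{proof}

\subsection{Structure of the equations}\label{structure}

Let $\cC$ be the cone of positive definite matrices. A \emph{monomial of weight $w$} is an expression $\mathsf b(g)\,\partial^{j_1}g\cdots\partial^{j_l}g$ with $j_i\ge1$ and $\sum j_i=w$, where $\mathsf b$ is a smooth tensor-valued function on $\cC$. In an adapted chart, both the pure and the adjusted flow have the form
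\begin{equation}\label{eqn}
\partial_tg=-\mathsf a(g)\partial^{2m}g+(\text{monomials of weight $2m$ with }l\ge2)+E,
\end{equation}
with universal coefficients. The \emph{error} $E$ is a sum of monomials of weight below $2m$, each multiplied by a function of $z$ whose $C^{5m}$ norm is at most $Cr^{1/2}$. It collects the terms that involve $\Gamma$ and the terms of $T$ of weight below $2m$. This is where the hypothesis on weights is used.

Suppose the coefficient of a monomial of weight $w\le2m$ is supported in a compact set $\cK\subset\cC$. At most one factor has order above $m$. Moving derivatives off that factor by the Leibniz rule gives the following.
\begin{itemize}
\item[(Div)] The monomial is a sum of terms $\partial^\alpha f$ with $|\alpha|\le m$. Each $f$ is a monomial of weight $w-|\alpha|$, with factors of order at most $m$ and coefficient supported in $\cK$. The value $|\alpha|=m$ occurs only for $\mathsf b(g)\partial^{2m}g$, and then $f=\mathsf b(g)\partial^mg$.
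\end{itemize}
Define
\[
q=\sum_{j=1}^m|D^jg|_g^{2m/j},\qquad \hat q=1_{\{g\in\cK\}}\sum_{j=1}^m|\partial^jg|^{2m/j}.
\]
Where $g\in\cK$, the functions $q+r$ and $\hat q+r$ are comparable up to a constant $C(\cK)$. The terms in (Div) satisfy $|f|\le C(\mathsf b)\hat q^{\,1-|\alpha|/2m}$ if $w=2m$. Those coming from an error satisfy $|f|\le C(\mathsf b)r^{1/2}(1+\hat q)^{1-|\alpha|/2m}$.

For a cylinder $Q=U_N\times J$ put $\|v\|_{m,Q}^2=\int_J\|v\|^2_{H^m(U_N)}dt$. The Gagliardo--Nirenberg inequality gives, for $0\le i\le j\le m$,
\begin{equation}\label{GN}
\|\partial^iv\|_{L^{2m/j}(Q)}\le C_N\|v\|_{L^\infty(Q)}^{1-j/m}\|v\|_{m,Q}^{j/m}.
\end{equation}
We write $p_j=2m/(2m-j)$ for the exponent dual to $2m/j$.

For $\theta\le\frac14$ fix a smooth cutoff $\zeta_\theta:\cC\to[0,1]$ that equals $1$ where $\dd(\cdot,\delta)\le\theta$ and vanishes where $\dd(\cdot,\delta)\ge2\theta$. Unless we say otherwise, $\cK=\{\dd(\cdot,\delta)\le\frac34\}$.

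\section{Existence and Uniqueness for the Adjusted Flow}\label{sec-adj}

We first define the class of solutions and prove two estimates. From them we derive a local inequality, which gives both the a priori bound and the attainment of the initial metric. A similar argument for the difference of two solutions gives uniqueness.

\subsection{Setup and estimates}

Given a ladder, the Carleson norm of a measure $\nu$ on $M\times(0,\tau]$ is
\[
\|\nu\|=\sup\bigl\{r^{-n}\nu\bigl(B_r(x)\times(0,r^{2m}]\bigr):x\in M,\ r\le\rho(\tau)\bigr\}.
\]
Let $A$ be an $(\eta,R)$-ladder for $h$, with $\eta$ and $\rho(\tau)$ small. A smooth solution $g$ of the adjusted flow on $M\times(0,\tau]$ is a \emph{solution from $h$, $\eta$-controlled by $A$}, if $g(t)\to h$ in measure and
\begin{equation}\label{control}
\dd(g(t),A_{\rho(t)})\le\eta,\qquad\|\mu\|\le\eta^2,\qquad\text{where }\mu=q\,dv^g\,dt.
\end{equation}
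Let $g$ be such a solution. In an adapted chart put $\cB_\theta=\{(z,t)\in Q_N:\dd(g,\delta)\ge\theta\}$. By Lemma \ref{cover}, for small $\eta$ and every measure $\nu$,
\begin{equation}\label{bad}
\nu(\cB_\theta)\le C\theta^{-2}H_N\|\nu\|,\qquad|\cB_\theta|\le C\theta^{-2}H_N .
\end{equation}
Let $P=\mathsf a(\delta)\partial^{2m}$ be the principal part of the adjusted flow at $\delta$.

\begin{lemma}\label{reg}
In an adapted chart, $|\partial^j(g-\delta)|\le C\eta$ on $U_4\times[\frac14,1]$ for $0\le j\le4m$. Derivatives of higher order $j$ are bounded there by $C(j,\gamma)$.
\end{lemma}

\begin{proof}
The function $v=g-\delta$ satisfies $|v|\le C\eta$ on $\Omega=U_8\times(\frac18,1]$. Put $\lambda=2m+\frac12$. Consider the backward parabolic cylinders $Z$ whose fourfold enlargement lies in $\Omega$, and let $\ell$ denote the radius of $Z$. Let $\Sigma$ be the supremum of $\ell^\lambda[v]_{\lambda,Z}$, where the brackets denote the parabolic H\"older seminorm. It is finite because $g$ is smooth.

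Rescale one such $Z$ to radius $1$. The form of \eqref{eqn} is preserved, and the error does not grow. By covering, $\|v\|_{\lambda,2Z}\le C(\eta+\Sigma)$. Apart from the error, $\partial_tv+Pv$ is a sum of products of at least two factors $\partial^jv$, $j\ge0$, of total order $2m$, with coefficients smooth in $v$. Interpolating each factor between $C^0$ and $C^\lambda$ gives
\[
\|\partial_tv+Pv\|_{1/2,2Z}\le C\eta(1+\Sigma),
\]
and this bound also covers the error. The Schauder estimate now yields $\Sigma\le C\eta(1+\Sigma)$, so $\Sigma\le C\eta$. The higher estimates follow by differentiating \eqref{eqn} and applying Schauder estimates again.
\end{proof}

\begin{lemma}\label{energy}
Let $N\ge5$. Let $v$ be smooth on $Q_N$, with $\|v\|_{m,Q_N}<\infty$ and $v(t)\to v_0$ in $L^2(U_N)$ as $t\to0$. If $\partial_tv+Pv=\sum_{|\alpha|\le m}\partial^\alpha f_\alpha$, then
\[
\|v\|_{m,Q_4}^2\le C\|v_0\|^2_{L^2(U_N)}+Ce^{-N}\|v\|^2_{m,Q_N}+C\sum_{\beta\le\alpha}\int_{Q_N}|f_\alpha||\partial^\beta v|.
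\]
\end{lemma}

\begin{proof}
Let $\omega=\exp(-\sqrt{1+|z|^2})$. Let $\chi$ be a cutoff supported in $U_N$ and equal to $1$ on $U_{N-1}$, with derivatives bounded independently of $N$. After $m$ integrations by parts, the integrands of $\int\langle Pv,\omega^2\chi^2v\rangle$ and $\int\langle P(\chi v),\omega^2\chi v\rangle$ agree on $U_{N-1}$. So these integrals differ by at most $Ce^{-N}\|v\|^2_{H^m(U_N)}$. The operator $\omega P\omega^{-1}-P$ has lower order, and its coefficients have bounded derivatives. G{\aa}rding's inequality therefore gives
\[
\int\langle Pv,\omega^2\chi^2v\rangle\ge C^{-1}\|\omega\chi v\|^2_{H^m}-C\|\omega\chi v\|_{L^2}^2-Ce^{-N}\|v\|^2_{H^m(U_N)}.
\]
Pair the equation with $\omega^2\chi^2v$ and apply Gronwall's inequality.
\end{proof}

\subsection{A local inequality}

In an adapted chart at $(x,r)$ put
\[
\cE_N=\mu(Q_N)+\int_{Q_N}\dd(g,\delta)^2 .
\]
By \eqref{HN} and \eqref{control}, $\cE_N\le C_N\eta^2$. By Lemma \ref{reg}, on $U_1\times[\frac12,1]$ the function $\dd(g,\delta)$ is at most $C\eta$ and has Lipschitz constant at most $C\eta$. Hence
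\begin{equation}\label{point}
\dd(g(0,1),\delta)^{n+3}\le C\eta^{n+1}\cE_4 .
\end{equation}

\begin{prop}\label{local}
For all sufficiently large $N$, and for small $\eta$ and $r$,
\[
\cE_4\le e^{-N/2}\cE_N+C(N)\bigl(H_N+r^{1/2}\bigr).
\]
\end{prop}

\begin{proof}
Write $\dd=\dd(g,\delta)$ and $\cE=\cE_N+r$, so that $\int_{Q_N}\hat q\le C_N\cE$. Let $\hat q_-$ be $\hat q$ without the term $j=m$, and set
\[
I=\int_{Q_N}(\dd\,\hat q+\hat q_-).
\]

We first estimate $I$. The function $u_\theta=\zeta_\theta(g)(g-\delta)$ is bounded by $C\theta$ and equals $g-\delta$ off $\cB_\theta$. By \eqref{bad}, $\int_{\cB_\theta}\hat q\le C(N,\theta)(H_N+r)$. Therefore
\[
\|u_\theta\|^2_{m,Q_N}\le C_N\cE+C(N,\theta)(H_N+r).
\]
For $0<j<m$, \eqref{GN} gives $\int_{Q_N}|\partial^ju_\theta|^{2m/j}\le C_N\theta^{1/m}\|u_\theta\|^2_{m,Q_N}$. Splitting $Q_N$ into $\cB_\theta$ and its complement, we obtain
\begin{equation}\label{I}
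I\le C_N\theta^{1/m}\cE+C(N,\theta)(H_N+r).
\end{equation}

Next let $u=u_{1/4}$. Then $|u|\le C\dd$ and $\|u\|_{m,Q_N}^2\le C_N\cE$. As $t\to0$, $u(t)$ converges in $L^2$ to a function of squared norm at most $CH_N$. Up to an error, $\partial_tu+Pu$ is a sum of monomials of weight $2m$ with coefficients supported in $\cK$, and the coefficient of $\partial^{2m}g$ vanishes at $g=\delta$. Write this sum as $\sum\partial^\alpha f_\alpha$ by (Div). With $j=|\alpha|$,
\[
|f_\alpha|\le C\hat q\quad(j=0),\qquad
|f_\alpha|\le C\hat q^{1/2}\hat q_-^{(m-j)/2m}\quad(0<j<m),\qquad
|f_\alpha|\le C\dd\,\hat q^{1/2}\quad(j=m).
\]
The middle bound holds because a monomial of weight below $2m$ has at most one factor of order $m$. By H\"older's inequality and \eqref{GN}, for $\beta\le\alpha$ the integral $\int_{Q_N}|f_\alpha||\partial^\beta u|$ is bounded in the three cases by
\[
CI,\qquad C_NI^{(m-j)/2m}\cE^{(m+j)/2m},\qquad C_NI^{1/2}\cE^{1/2}.
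\]
The error contributes at most $C_Nr^{1/2}$. Lemma \ref{energy} and Young's inequality give
\[
\|u\|^2_{m,Q_4}\le C_Ne^{-N}\cE+C(N)(H_N+r^{1/2}+I),
\]
with constants independent of $\theta$.

Off $\cB_\theta$ we have $u=g-\delta$. So by \eqref{bad},
\[
\cE_4\le C(\|u\|^2_{m,Q_4}+I+r+\theta^{-2}H_N).
\]
Insert \eqref{I}, and choose $\theta=\theta(N)$ so small that the total coefficient of $\cE$ is at most $C_Ne^{-N}$. For large $N$ this is below $e^{-N/2}$.
\end{proof}

\begin{prop}\label{smooth}
There is a universal $K$ such that, for small $\vep$, the solution from a smooth $h\in\cM(\vep,R)$ exists and is $K\vep$-controlled on $(0,r_0^{2m}]$.
\end{prop}

\begin{proof}
Let $A$ be an $(\vep,R)$-ladder for $h$, and put $\eta=K\vep$. The function $q$ is bounded near $t=0$. So by Lemma \ref{basic}(a), for large $K$ the solution is $\eta$-controlled by $A$ on some interval $(0,\tau']$. On any such interval with $\rho(\tau')\le r_0$, Proposition \ref{local} and \eqref{HN} give
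\[
\cE_4\le\bigl(C_Ne^{-N/2}+C(N)K^{-2}\bigr)\eta^2 .
\]
Choose $N$ and then $K$ large. By \eqref{point}, for all $x$ and all $r\le\rho(\tau')$,
\[
\dd(g(r^{2m}),A_r)\le\tfrac12\eta,\qquad\mu\bigl(2B_r(x)\times(0,r^{2m}]\bigr)\le\tfrac12\eta^2r^n.
\]
Hence \eqref{control} holds on a slightly longer interval. If \eqref{control} holds for all times below some $\tau''$, then Lemma \ref{reg} continues the solution past $\tau''$, and \eqref{control} holds up to $\tau''$ by continuity. The proposition follows.
\end{proof}

\begin{prop}\label{compact}
Let $\eta$ be small. Let $g_j$ be solutions from $h_j$ on $(0,\tau]$, $\eta$-controlled by $(\eta,R)$-ladders $A^j$. Suppose $h_j$ converges in measure to a metric $h$. Then a subsequence of $g_j$ converges in $C^\infty_{\rm loc}(M\times(0,\tau])$ to an $\eta$-controlled solution $g$ from $h$, and $g(t)\to h$ almost everywhere.
\end{prop}

\begin{proof}
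By Lemmas \ref{basic}(e) and \ref{reg} we may assume that $A^j\to A$ and $g_j\to g$. Then \eqref{control} passes to the limit. It remains to identify the initial value.

Almost every $x$ is a point of approximate continuity of $h$ at which Lemma \ref{basic}(a) holds for $A$. Fix such an $x$, fix $L$ with $L^*h(x)=\delta$, and use the charts $\exp_x(rLz)$. For each sufficiently small $r$ and all large $j$, this chart is adapted to $A^j$, regarded as a $(C\eta,R)$-ladder.

Let $\Lambda(r)$ be the upper limit as $j\to\infty$ of $\cE_4$ for $g_j$ at scale $r$. It is a bounded function of $r$. By scaling, $\cE_N$ at scale $r$ is at most $N^{n+2m}$ times $\cE_4$ at scale $Nr$. For a large universal $N$, Proposition \ref{local} gives
\[
\Lambda(r)\le\tfrac12\Lambda(Nr)+C\Bigl(\int_{U_{2N}}\dd(h,\delta)^2+r^{1/2}\Bigr).
\]
The last term tends to zero with $r$, by approximate continuity. So $\Lambda(r)\to0$, and \eqref{point} shows that $g(x,t)\to h(x)$.
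\end{proof}

\subsection{The difference of two solutions}

\begin{prop}\label{unique}
For small $\eta$, two $\eta$-controlled solutions from the same metric agree.
\end{prop}

\begin{proof}
By classical uniqueness, it suffices to consider a short interval $(0,\tau]$. By Lemma \ref{basic}(b), after replacing $\eta$ by $C\eta$, we may assume that the solutions $g_1,g_2$ are controlled by the same ladder. Put $w=g_1-g_2$ and
\[
\nu_i=|D^iw|_{g_1}^{2m/i}dv^{g_1}dt,\qquad X=\sup|w|_{g_1}+\sum_{i=1}^m\|\nu_i\|^{i/2m}.
\]
By \eqref{control}, $X$ is finite. We show that $X\le X/2$.

Work in an adapted chart. On the part of $Q_N$ where $\dd(g_1,\delta)\le\frac12$ we have
\[
\|\partial^iw\|_{L^{2m/i}}\le C_NX\quad(0\le i\le m),\qquad
\|\partial^jg_1\|_{L^{2m/j}}+\|\partial^jg_2\|_{L^{2m/j}}\le C_N\eta^{1/m}\quad(1\le j\le m).
\]
Let $v=\zeta_\theta(g_1)w$. Then $|v|\le CX$, and $v(t)\to0$ in $L^2$. If $\eta$ is small in terms of $N$ and $\theta$, then also $\|v\|_{m,Q_N}\le C_NX$.

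Subtract the equations \eqref{eqn} for $g_1$ and $g_2$, and apply the mean value theorem to the coefficients. Up to an error that is linear in $w$, we find that $\partial_tv+Pv$ equals
\[
\zeta_\theta(g_1)\bigl(\mathsf a(\delta)-\mathsf a(g_1)\bigr)\partial^{2m}w
\]
plus products of weight $2m$. Each product has one factor $\partial^iw$ with $i\ge0$ and at least one differentiated factor $g_1$ or $g_2$. Its coefficient vanishes where $\dd(g_1,\delta)\ge2\theta$.

Rewrite the sum as $\sum\partial^\alpha f_\alpha$, as in (Div). Apart from the error, the only terms without a differentiated factor $g_1$ or $g_2$ have the form $\zeta_\theta(g_1)(\mathsf a(\delta)-\mathsf a(g_1))\partial^mw$. By H\"older's inequality,
\[
\|f_\alpha\|_{L^{p_{|\alpha|}}(Q_N)}\le\bigl(C_N\theta+C(N,\theta)\eta^{1/m}\bigr)X .
\]
Let $0<\sigma<1$. Choose $N$ large, then $\theta$ small, then $\eta$ small. Lemma \ref{energy} and \eqref{GN} give $\|v\|_{m,Q_4}\le\sigma X$. Since $v=w$ off $\cB_\theta$, it follows from \eqref{GN} and \eqref{bad} that
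\[
\nu_i(Q_4)\le\bigl(C\sigma^2+C_N\theta^{-2}\eta^2\bigr)X^{2m/i}\le C\sigma^2X^{2m/i}.
\]

On $U_4\times[\frac14,1]$ we have $v=w$. By Lemma \ref{reg}, $w$ solves there a linear parabolic system whose coefficients have bounded H\"older norms. So $w$ has Lipschitz constant at most $CX$ on $U_1\times[\frac12,1]$. As in \eqref{point}, $|w(0,1)|\le C\sigma^{2/(n+3)}X$. The chart was arbitrary, so $X\le C(\sigma^{1/m}+\sigma^{2/(n+3)})X$. A small universal $\sigma$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $h\in\cM(\vep,R)$ with $\vep\le\vep_2$. Approximate $h$ as in Lemma \ref{basic}(d). For small $\vep_2$, Propositions \ref{smooth} and \ref{compact} give a $C\vep$-controlled solution from $h$ that converges to $h$ almost everywhere. Its interval of existence depends on $h$ only through $\vep$ and $R$. Proposition \ref{unique} shows that it is unique, and that it is the classical solution when $h$ is smooth. Propositions \ref{compact} and \ref{unique} together give the continuity.
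\end{proof}

By uniqueness and Lemma \ref{basic}(b), the proof also shows the following. If $A$ is any $(\vep,R')$-ladder for $h$ with $\vep\le\vep_2$, then $g$ is $C\vep$-controlled by $A$ near $t=0$.

\section{Existence for the Pure Flow}\label{sec-exist}

We pull back the solution of the adjusted flow and verify the Carleson condition for the result. We then show that this condition alone produces an initial metric. Finally we identify that metric with $h$.

\subsection{Pulling back}\label{pull}

Let $g$ be the solution of Theorem \ref{thmB}, and suppose it is $\eta$-controlled by $A$. Define $\varphi_t$ and $\gb$ by
\[
\partial_t\varphi_t=-W\circ\varphi_t,\qquad\varphi_\tau=\id,\qquad\gb(t)=\varphi_t^*g(t).
\]
Then $\partial_t\gb=T^{\gb}$. Lemma \ref{reg} gives the curvature estimates of Theorem \ref{thmA}, together with $\ee\le C\eta$ and $|W|_g\le C\eta\rho(t)/t$.

\begin{lemma}\label{homeo}
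As $t\to0$, $\varphi_t$ converges uniformly to a homeomorphism $\varphi_0$, and
\begin{equation}\label{drift}
\varphi_s(x)\in B_{\rho(t)}(\varphi_t(x))\qquad(0\le s\le t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ladder}, the $A_{\rho(t)}$-length of $s\mapsto\varphi_s(x)$ over $(0,t]$ is at most
\[
C\eta\int_0^t\Bigl(\frac{\rho(t)}{\rho(s)}\Bigr)^{1/16}\rho(s)\,\frac{ds}s\le C\eta\rho(t).
\]
This proves \eqref{drift}. The balls $B_r(x)$ have $\gamma$-diameter at most $2r^{7/8}$, so the convergence is uniform. The limit is continuous and onto.

Suppose $\varphi_0(x)=\varphi_0(y)$. Then $\dist_{\gb(t)}(x,y)\le C\rho(t)$. Since $|\partial_t\gb|\le C\eta/t$, it follows that $\dist_{\gb(\tau)}(x,y)\le C(\tau/t)^{C\eta}\rho(t)$, which tends to zero. So $x=y$.
\end{proof}

\begin{prop}\label{direct}
$[\gb]\le C\eta$.
\end{prop}

\begin{proof}
Work in an adapted chart at $(y,s)$, on $Z=U_4\times[\frac14,1]$, where Lemma \ref{reg} applies. A monomial of weight at least $m$ either contains a factor of order at least $m$ or is bounded by $C\hat q^{1/2}$. Put $v=\partial^mg$ and $\ee'=\ee\circ\varphi_t^{-1}=\sum t\rho^i|\nabla^iT^g|$. Then
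\[
\ee'\le C\sum_{i\le2m}|\partial^iv|+C(\hat q+s)^{1/2}.
\]
For the same reason, differentiating \eqref{eqn} $m$ times gives a linear system for $v$ with principal part $\partial_t+\mathsf a(g)\partial^{2m}$, bounded lower order coefficients, and right side bounded by $C(\hat q+s)^{1/2}$. The interior $L^2$ estimate yields
\begin{equation}\label{whitney}
\int_{U_2\times[1/2,1]}(\ee')^2\le C\mu(Z)+Cs .
\end{equation}

Now fix a ball $B_r(x)$. For each scale $s$ with $s^{2m}=2^{-i}r^{2m}$, $i\geq0$, choose a maximal set of points $y\in B_r(x)$ that is $s$-separated for $A_s$. By \eqref{ladder} it has at most $C(r/s)^{n+1/2}$ points. The corresponding sets $U_2\times[\frac12,1]$ cover $B_r(x)\times(0,r^{2m}]$. The sets $Z$ have bounded overlap and lie in $10B_r(x)\times(0,r^{2m}]$. Multiplying \eqref{whitney} by $s^n$ and summing gives
\[
\int_0^{r^{2m}}\!\!\int_{B_r(x)}(\ee')^2\,dv^{g(t)}\frac{dt}t\le C(\eta^2+r)r^n .
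\]
By \eqref{drift}, $\varphi_{t'}(\overline B(x,t))\subset4B_{\rho(t)}(\varphi_t(x))$ for all $t'\le t$. The proposition follows.
\end{proof}

\subsection{The initial value of a solution}

\begin{prop}\label{trace}
Let $\gb$ be any smooth solution of the pure flow on $M\times(0,\tau]$ with $[\gb]<\eta$, where $\eta$ is small. Then $\gb(t)$ converges in measure to a metric $\hb$. For some $R'>0$, the set $\cM(C\eta,R')$ contains $\hb$ and all $\gb(t)$ with $t$ near $0$.
\end{prop}

\begin{proof}
In this proof we write $g$ for $\gb$. Shorten the interval so that the quantity under the upper limit in $[g]^2$ is below $\eta^2$.

\emph{Step 1: the flow is a ladder.} Put $y_j=\rho^j|D^jg|_g$ for $1\le j\le m$, and $\beta=1/4m$. The tensor $\nabla-D$ is linear in $Dg$. So as long as $y_1,\dots,y_{j-1}\le1$, we have $t\rho^j|D^j\partial_tg|\le C\ee(1+y_j)$, and hence
\[
t\partial_ty_j\ge\bigl(\tfrac j{2m}-C\eta\bigr)y_j-C\ee\ge\beta y_j-C\ee .
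\]
At each point of $M$, for $t\le t'$, this gives
\begin{equation}\label{hardy}
y_j(t)\le(t/t')^\beta y_j(t')+C\int_t^{t'}(t/s)^\beta\ee(s)\,\frac{ds}s .
\end{equation}
By induction on $j$, we have $y_j\le C\eta$ for $t$ near $0$. Since also $|\partial_tg|\le\eta/t$, the metrics $A_r=g(r^{2m})$ form a $(C\eta,R')$-ladder for some $R'$.

\emph{Step 2: an integral bound.} Take an adapted chart at a small scale $r$, and use \eqref{hardy} with $t'=1$. The Cauchy--Schwarz inequality gives
\[
y_j(t)^2\le C\eta^2t^{2\beta}+C\int_t^1(t/s)^\beta\ee(s)^2\frac{ds}s .
\]
For $t\le s$ we have $dv^{g(t)}\le(s/t)^{\beta/2}dv^{g(s)}$. Also $q\le t^{-1}\sum y_j^2$. Fubini's theorem and the hypothesis give $\int_{Q_4}q\,dv^gdt\le C\eta^2$. So for every compact $\cK\subset\cC$,
\begin{equation}\label{qhat}
\int_{Q_4}\hat q+\sup_{Q_4}t\hat q\le C(\cK)\eta^2 .
\end{equation}

\emph{Step 3: convergence.} Let $\Theta$ be a smooth vector-valued function on $\cC$ that is constant outside $\cK$, and put $u=\Theta(g)$. By (Div) and \eqref{qhat}, $\partial_tu=\sum\partial^\alpha f_\alpha$, where
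\[
\|f_\alpha\|_{L^{p_j}(Q_4)}\le C(\Theta)\eta^{2-j/m},\qquad j=|\alpha|.
\]
Fix $t\le1$, and put $v=u-u(t)$ on $Q=U_4\times(0,t]$. We have $|v(s)|\le C(\Theta)\eta\log(t/s)$. Together with \eqref{qhat}, this gives $\|v\|_{m,Q}\le C(\Theta)\eta$. Pair the equation with $\chi^2v$, where $\chi$ is a cutoff in $U_4$ equal to $1$ on $U_2$, and integrate over $[s,t]$. By \eqref{GN},
\begin{equation}\label{cauchy}
\sup_{s\le t}\int_{U_2}|u(s)-u(t)|^2\le C(\Theta)\sum_\alpha\eta^{|\alpha|/m}\|f_\alpha\|_{L^{p_{|\alpha|}}(Q)}\le C(\Theta)\eta^2 .
\end{equation}
The middle expression tends to zero with $t$. So $\Theta(g(t))$ converges in $L^2(U_2)$. Countably many such $\Theta$ determine the topology of the one-point compactification $\cC\cup\{\infty\}$. Hence $g(t)$ converges in measure on $M$ to a limit $\hb$, which at this stage may take the value $\infty$. Put $\dd(\infty,\cdot)=1$.

Now take $\Theta(g)=(\zeta_{1/4}(g)(g-\delta),1-\zeta_{1/4}(g))$, whose length is comparable to $\dd(g,\delta)$. With $t=1$, \eqref{cauchy} gives
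\[
\int_{B_r(x)}\dd(\hb,A_r)^2dv^{A_r}\le C\eta^2r^n
\]
for all $x$ and all small $r$. So the set $\{\hb=\infty\}$ has no density point, and it is null. Thus $A$ is a ladder for the metric $\hb$. Lemma \ref{basic}(c) applies to $g(t)=A_{\rho(t)}$ and completes the proof.
\end{proof}

\subsection{The limiting map is an isometry}

We use the following facts about a Sobolev homeomorphism \cite{HK}. The map and its inverse preserve null sets and are differentiable almost everywhere. The change of variables formula holds, and in connected charts the Jacobian has one sign almost everywhere. In particular, pulling back by such a map preserves convergence in measure.

\begin{proof}[Proof of existence in Theorem \ref{thmA}]
Let $h\in\cM(\vep_0,R)$, and let $g,\gb,\varphi_t$ be as in Section \ref{pull}. By Propositions \ref{direct} and \ref{trace}, $\gb(t)\to\hb$ in measure. By these propositions and Lemma \ref{basic}(c), both $g(t)$ and $\gb(t)$ lie in some $\cM(C\vep_0,R')$ for $t$ near $0$. For a given $p=p(n)$, take $\vep_0$ so small that Lemma \ref{JN} applies with exponent $2p$. Then $g(t)^{\pm1}\to h^{\pm1}$ and $\gb(t)^{\pm1}\to\hb^{\pm1}$ in $L^p$. We take $p$ large enough for the applications of H\"older's inequality below.

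For a smooth function $\phi$, the integrals
\[
\int_M|d(\phi\circ\varphi_t)|^{4n}_{\gb(t)}dv^{\gb(t)}=\int_M|d\phi|^{4n}_{g(t)}dv^{g(t)}
\]
are bounded. By H\"older's inequality, $\phi\circ\varphi_t$ is bounded in $W^{1,2n}$. The same holds for $\phi\circ\varphi_t^{-1}$. So $\varphi_0$ is a Sobolev homeomorphism, and passing to the limit gives $(\varphi_0)_*dv^{\hb}=dv^h$. For continuous $\chi\ge0$, weak lower semicontinuity gives
\[
\int_M(\chi\circ\varphi_0)|d(\phi\circ\varphi_0)|^2_{\hb}\,dv^{\hb}
\le\lim_{t\to0}\int_M\chi|d\phi|^2_{g(t)}dv^{g(t)}
=\int_M(\chi|d\phi|_h^2)\circ\varphi_0\,dv^{\hb}.
\]
Let $\phi$ run through a countable dense set. We find that $d\varphi_0$ has norm at most $1$ from $\hb$ to $h$ almost everywhere. It also preserves volume, so it is an isometry. Thus $\varphi_0^*h=\hb$.

With $\Phi=\varphi_0^{-1}$ we get $\Phi^*\gb(t)\to\Phi^*\hb=h$ in measure. So $\Phi^*\gb$ is a $C\vep_0$-solution. Once $\vep_1$ has been chosen in the next section, we decrease $\vep_0$ so that $C\vep_0<\vep_1$.
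\end{proof}

\section{Uniqueness for the Pure Flow}\label{sec-unique}

We first treat solutions that approach $h$ after a sequence of smooth changes of coordinates. We then approximate Sobolev isometries by diffeomorphisms, and combine the two results.

\subsection{Smooth changes of coordinates}

\begin{prop}\label{weakunique}
Let $h\in\cM(\vep_2,R)$, and let $g,\gb,\varphi_t$ be as in Section \ref{pull}. Let $\hat g$ be a smooth solution of the pure flow on $\hat M\times(0,\hat\tau]$. Suppose there are $R'>0$, times $t_j\to0$ and diffeomorphisms $f_j:\hat M\to M$ such that the metrics $h_j=(f_j)_*\hat g(t_j)$ lie in $\cM(\vep_2,R')$ and converge to $h$ in measure. Then there is a diffeomorphism $\Psi:\hat M\to M$ with $\hat g=\Psi^*\gb$ on the common interval, and a subsequence of $f_j$ converges uniformly to $\varphi_0\circ\Psi$.
\end{prop}

\begin{proof}
By Theorem \ref{thmB}, the classical solutions $g_j$ of the adjusted flow from $h_j$ exist on a common interval $[0,\tau']$ and converge to $g$ for positive times. We take $\tau'<\min\{\tau,\hat\tau\}$. Let $\varphi^j_t$, $0\le t\le\tau'$, be the flow of the vector field $-W$ of $g_j$, with $\varphi^j_{\tau'}=\varphi_{\tau'}$. For $t>0$ we have $\varphi^j_t\to\varphi_t$ smoothly. Since \eqref{drift} holds for each $j$, also $\varphi^j_0\to\varphi_0$ uniformly.

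Put $\Psi_j=(\varphi^j_0)^{-1}\circ f_j$. The two sides of
\[
\hat g(t_j+t)=\Psi_j^*(\varphi^j_t)^*g_j(t)
\]
are smooth solutions of the pure flow that agree at $t=0$. By Theorem \ref{BH} they agree on $[0,\tau']$. At $t=\tau'$, the maps $\Psi_j$ are isometries between two smoothly convergent sequences of metrics. So a subsequence converges smoothly to a diffeomorphism $\Psi$. In the limit $\hat g=\Psi^*\gb$ on $(0,\tau']$, and Theorem \ref{BH} extends this to later times. Finally, $f_j=\varphi_0^j\circ\Psi_j\to\varphi_0\circ\Psi$.
\end{proof}

\subsection{Smoothing a Sobolev isometry}

We need the rigidity theorem of Friesecke, James and M\"uller \cite{FJM}: for $F\in W^{1,2}(U_4,\bR^n)$ there is $O\in SO(n)$ with $\|\partial F-O\|_{L^2}\le C\|\dist(\partial F,SO(n))\|_{L^2}$. We also need the center of mass \cite{Ka}: for a probability measure $\pi$ supported in a sufficiently small geodesic ball, the vector field $y\mapsto\int\exp_y^{-1}d\pi$ has exactly one zero in that ball.

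\begin{prop}\label{smoothing}
Let $h$ on $M$ and $h'$ on $M'$ have $(\vep,R)$-ladders $A$ and $A'$, with $\vep$ small. Let $g$ and $g'$ be their adjusted flows. Let $F:M\to M'$ be a Sobolev homeomorphism with $F^*h'=h$. Then for $s$ near $0$ there are diffeomorphisms $F_s$, converging uniformly to $F$, such that the metrics $F_s^*g'(s^{2m})$ lie in a fixed $\cM(C\vep^{1/16},R')$ and converge to $h$ almost everywhere.
\end{prop}

\begin{proof}
Use adapted charts at $(x,s)$ and $(F(x),s)$.

\emph{Step 1: $F$ is close to a rigid motion.} Let $\phi$ be a smooth function on $M'$, supported in $U_N$, with $\phi(0)=1$ and $|\partial\phi|\le2/N$. By Lemma \ref{JN},
\[
\int|d(\phi\circ F)|_h^{4n}dv^h=\int|d\phi|_{h'}^{4n}dv^{h'}\le CN^{-3n}.
\]
H\"older's inequality and Lemma \ref{JN} give $\|\partial(\phi\circ F)\|_{L^{2n}(U_4)}\le CN^{-3/4}$. For a large universal $N$, Morrey's inequality shows that $\phi\circ F\ge\frac12$ on $U_4$. Thus $F(U_4)\subset U_N$.

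Since $F_*dv^h=dv^{h'}$, two applications of the Cauchy--Schwarz inequality and Lemma \ref{JN} give
\[
\|\omega\circ F\|_{L^4(U_4)}\le C\|\omega\|_{L^{16}(U_N)}
\]
for every function $\omega$. We also have $|h^{\pm1/2}-\delta|\le C\dd(h,\delta)(|h|+|h^{-1}|)$. So by \eqref{HN} and Lemma \ref{JN}, $\|h^{\pm1/2}-\delta\|_{L^{16}(U_N)}\le C\vep^{1/16}$, and the same holds for $h'$. The matrix $(h'\circ F)^{1/2}\,\partial F\,h^{-1/2}$ is orthogonal almost everywhere. Therefore $\|\dist(\partial F,O(n))\|_{L^2(U_4)}\le C\vep^{1/16}$.

The Jacobian of $F$ has one sign. So the rigidity theorem and Poincar\'e's inequality provide a Euclidean isometry $\ell_0$ with
\begin{equation}\label{rigid}
\|F-\ell_0\|_{L^2(U_4)}\le C\vep^{1/16}.
\end{equation}

\emph{Step 2: averaging.} Fix a smooth function $\chi\ge0$, not identically zero, with compact support in $[0,1)$. On $T_xM$ take the probability measure with density proportional to $\chi(s^{-2}|v|^2_{g(s^{2m})})$, and let $\pi_x$ be its image under $\exp^\gamma_x$. Let $F_s(x)$ be the center of mass of $F_*\pi_x$ for the background metric of $M'$. Then $F_s\to F$ uniformly.

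By Lemma \ref{chart} and the geodesic equation, in the two charts the maps $\exp_z(v)$ and $\exp_y^{-1}(y')$ differ from $z+v$ and $y'-y$ by $O(s^{1/2})$ in $C^2$. For $z$ near $0$ we may therefore write $\pi_z=J(z,w)\,dw$, where $J$ is smooth, is supported in $w\in U_2$, and has $|J|+|\partial_zJ|\le C$. The density on the tangent space is even, so the mean of $\pi_z$ is $z+O(s^{1/2})$ in $C^1$. By the implicit function theorem, $F_s$ is smooth and
\[
F_s(z)=\int F(w)J(z,w)\,dw+O(s^{1/2})\quad\text{in }C^1.
\]
Consequently, for every affine map $\ell$,
\begin{equation}\label{affine}
|F_s(0)-\ell(0)|+|\partial F_s(0)-\partial\ell|\le C\|F-\ell\|_{L^2(U_4)}+Cs^{1/2}(1+|\partial\ell|).
\end{equation}

Take $\ell=\ell_0$. By \eqref{rigid}, $\dd(F_s^*g'(s^{2m}),A_s)\le C\vep^{1/16}$ at the arbitrary point $x$. So $F_s$ is a local diffeomorphism, and hence a covering. It is homotopic to the homeomorphism $F$, so it is a diffeomorphism. Lemma \ref{basic}(c) gives the bound on the oscillation.

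\emph{Step 3: convergence.} For almost every $x$, the map $F$ is differentiable at $x$ with $F^*h'(x)=h(x)$, Lemma \ref{basic}(a) holds at $x$ and at $F(x)$, and $g'(F(x),t)\to h'(F(x))$. At such a point, the linear maps defining the two charts and their inverses stay bounded as $s\to0$. Let $\ell$ be the linearization of $F$ at $0$. Then the right side of \eqref{affine} tends to zero. Since $|\partial g'|\le C$ near $(0,1)$, we conclude that $F_s^*g'(s^{2m})\to h$ at $x$.
\end{proof}

\subsection{Conclusion of the proofs}

\begin{proof}[Proof of uniqueness in Theorem \ref{thmA}]
Choose $\vep_1\le\vep_2$ so that Proposition \ref{smoothing} applies with $\vep=\vep_1$ and $C\vep_1^{1/16}\le\vep_2$. Let $\Phi^*\gb$ be the solution constructed in Section \ref{sec-exist}, so that $\Phi=\varphi_0^{-1}$. Let $\hat\Phi^*\hat g$ be any $\vep_1$-solution, with $\hat\Phi:M\to\hat M$.

The metrics $\hat g(t)$ converge in measure to $h'=\hat\Phi_*h$. By (S3) and Lemma \ref{basic}(e), $h'\in\cM(\vep_1,R')$ for some $R'$. Let $g',\gb',\varphi'_t$ be the objects that Section \ref{pull} associates with $h'$. Proposition \ref{weakunique} on $\hat M$, with $f_j=\id$, gives a diffeomorphism $\Psi_1$ such that
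\[
\hat g=\Psi_1^*\gb',\qquad\varphi_0'\circ\Psi_1=\id .
\]
Next apply Proposition \ref{smoothing} to $F=\hat\Phi$. For $t_j\to0$, the maps $f_j=F_{\rho(t_j)}^{-1}\circ\varphi'_{t_j}$ push $\gb'(t_j)$ forward to $F_{\rho(t_j)}^*g'(t_j)$. They converge uniformly to $\hat\Phi^{-1}\circ\varphi'_0$. Proposition \ref{weakunique} gives a diffeomorphism $\Psi_2$ such that
\[
\gb'=\Psi_2^*\gb,\qquad\hat\Phi^{-1}\circ\varphi_0'=\varphi_0\circ\Psi_2 .
\]
Put $\Psi=\Psi_2\circ\Psi_1$. Then $\Psi\circ\hat\Phi=\Phi$, and $\hat g=\Psi^*\gb$ near $t=0$. By Theorem \ref{BH} the last identity holds on the whole common interval. Hence $\hat\Phi^*\hat g=\Phi^*\gb$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $\osc(h)<\vep\le\vep_2$. By the remark at the end of Section \ref{sec-adj}, the adjusted flow is $C\vep$-controlled near $t=0$. So (i) follows from Proposition \ref{direct}. In (ii), Proposition \ref{trace} gives the metric $\hb$ and the bound on its oscillation. For small $\vep_3$ it also shows that $\hb\in\cM(\vep_0,R')$ and that $\gb$, with $\Phi=\id$, is an $\vep_1$-solution from $\hb$. By Theorem \ref{thmA} it is the only one.
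\end{proof}

\section{Examples}\label{sec-ex}

\subsection{Admissible initial metrics}

If $\dd(h,h')\le\sigma$ for a smooth metric $h'$, the constant ladder $A_r=h'$ shows that $\osc(h)\le C\sigma$ for small $\sigma$. This covers continuous metrics and their small $L^\infty$ perturbations.

For a function or tensor $f$, let $\|f\|_*$ be the upper limit as $s\to0$ of the largest $L^2$ mean oscillation of $f$ on a $\gamma$-ball of radius $s$. Tensors are compared by radial parallel transport. Vanishing mean oscillation means that $\|f\|_*=0$. By Poincar\'e's inequality this holds for $f\in W^{1,n}$.

\begin{prop}\label{examples}
Let $\Lambda^{-1}\gamma\le h'\le\Lambda\gamma$. If $\|f\|_*+\|h'\|_*<\sigma$ and $\sigma$ is small in terms of $n$ and $\Lambda$, then $\osc(e^{2f}h')\le C(\Lambda)\sigma$.
\end{prop}

\begin{proof}
Let $f_s$ and $h'_s$ be radial mollifications at $\gamma$-scale $s$. For $s$ near $0$ we have $s|\partial_sf_s|+s|Df_s|\le C\sigma$, and $f-f_s$ has $L^2$ mean at most $C(\lambda)\sigma$ on balls of radius $\lambda s$. The same holds for $h'$.

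Define $s=s(x,r)$ by $s\exp f_s(x)=r$. Implicit differentiation gives $r\partial_r\log s=1+O(\sigma)$ and $|Ds|\le C\sigma$. Put
\[
A_r(x)=e^{2f_s(x)}h'_s(x)=(r/s)^2h'_s(x).
\]
Then \eqref{ladder} holds with $\vep=C(\Lambda)\sigma$ and some $R$. The ball $B_r(x)$ lies in the $\gamma$-ball of radius $2\Lambda^{1/2}s(x,r)$ about $x$. On that ball $s(\cdot,r)$ varies by a factor of at most $1+C(\Lambda)\sigma$. So with $s=s(x,r)$ we have there
\[
\dd(e^{2f}h',A_r)\le C(\Lambda)(|f-f_s|+|h'-h'_s|+\sigma),\qquad dv^{A_r}\le C(\Lambda)(r/s)^ndv^\gamma.
\]
This gives \eqref{bmo}.
\end{proof}

\subsection{Necessity of the hypotheses}

\begin{prop}\label{sharp}
Let $n\ge3$ and $k\ge1$, and let $T$ be as in Theorem \ref{thmA}. Put $\tilde T=T+K(-S)^{p-1}Ric$. In each of the following cases there are smooth metrics $h_j$ on the flat torus $(\bR^n/2\pi\mathbb Z^n,\delta)$ whose flows by $\tilde T$ develop unbounded curvature at times tending to zero.
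\begin{itemize}
\item[(i)] $p=k+2$, $K=1$, and $h_j\to\delta$ uniformly.
\item[(ii)] $p=k+1$, $K$ is sufficiently large, and $\delta\le h_j\le2\delta$.
\end{itemize}
\end{prop}

In both cases $\tilde T$ has the form \eqref{ansatz}, with the same $k,a,b,c$ as $T$. The added term has weight $2k+4$ in (i), and the permitted weight $2k+2$ in (ii).

\begin{proof}
For a positive integer $l$, let $\omega^1+i\omega^2=e^{-ilx_3}(dx_1+i\,dx_2)$ and $\omega^3=dx_3$. Consider the metrics
\[
g=\sum_{i=1}^3g_i(\omega^i)^2+g_4\sum_{i>3}dx_i^2
\]
with constant coefficients. They are locally homogeneous. Changing the signs of two of the $\omega^i$ is induced by a local isometry, and so is any orthogonal map of the last factor. Hence the flow reduces to an ordinary differential equation for the $g_i$.

The nonzero structure constants in an orthonormal frame are $\lambda_1=l\sqrt{g_1/(g_2g_3)}$ and $\lambda_2=l\sqrt{g_2/(g_1g_3)}$. By Milnor's formulas \cite{Mi}, the first three Ricci eigenvalues are
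\[
\tfrac12(\lambda_1^2-\lambda_2^2),\qquad-\tfrac12(\lambda_1^2-\lambda_2^2),\qquad S=-\tfrac12(\lambda_1-\lambda_2)^2 .
\]
In the region $\lambda_1\ge l$, $\lambda_1/\lambda_2\ge1+\sigma$, we have $|T^g|\le C\lambda_1^{2m}$. So there the time derivatives of both $\log\lambda_1$ and $\log(\lambda_1/\lambda_2)$ are at least
\[
C(\sigma)^{-1}K\lambda_1^{2p}-C\lambda_1^{2m}.
\]
If $Kl^{2p-2m}$ is large in terms of $\sigma$, this is at least $\lambda_1^{2m}$. The region is then preserved. The solution continues while $\lambda_1$ is bounded, and $\lambda_1$ and $|S|$ blow up by time $l^{-2m}$.

Start from $g_1=1+\sigma$ and $g_2=g_3=g_4=1$. For (i), let $\sigma\to0$ and let $l\to\infty$ fast enough. For (ii), take $\sigma=1$ and $l\to\infty$.
\end{proof}

Finally, uniqueness fails without (S3), already for the Ricci flow. Topping and Yin \cite{TY} construct a Ricci flow on a surface whose area measure converges weakly to a given nonzero, nonatomic Radon measure. The convergence is in $L^1_{\rm loc}$ away from the support of the singular part. On a flat two-torus, take the area measure plus the length measure of a closed geodesic. The resulting flow converges in measure to the flat metric. It has larger area, so it is not the stationary solution.

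\begin{thebibliography}{BGIM}

\bibitem[BGIM]{BGIM} E. Bahuaud, C. Guenther, J. Isenberg and R. Mazzeo, \emph{Wellposedness of nonlinear flows on manifolds of bounded geometry}, arXiv:2210.15886.

\bibitem[BH1]{BH1} E. Bahuaud and D. Helliwell, \emph{Short-time existence for some higher-order geometric flows}, Comm. Partial Differential Equations \textbf{36} (2011), 2189--2207.

\bibitem[BH2]{BH2} E. Bahuaud and D. Helliwell, \emph{Uniqueness for some higher-order geometric flows}, Bull. Lond. Math. Soc. \textbf{47} (2015), 980--995.

\bibitem[Bo]{Bo} V. Bour, \emph{Fourth order curvature flows and geometric applications}, arXiv:1012.0342.

\bibitem[BG]{BG} P. Burkhardt-Guim, \emph{Pointwise lower scalar curvature bounds for $C^0$ metrics via regularizing Ricci flow}, Geom. Funct. Anal. \textbf{29} (2019), 1703--1772.

\bibitem[C+]{RB} G. Catino, L. Cremaschi, Z. Djadli, C. Mantegazza and L. Mazzieri, \emph{The Ricci--Bourguignon flow}, Pacific J. Math. \textbf{287} (2017), 337--370.

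\bibitem[CL]{CL} J. Chu and M.-C. Lee, \emph{Ricci--DeTurck flow from rough metrics and applications}, arXiv:2204.05843.

\bibitem[De]{De} D. DeTurck, \emph{Deforming metrics in the direction of their Ricci tensors}, J. Differential Geom. \textbf{18} (1983), 157--162.

\bibitem[Ei]{Ei} S. D. Eidel'man, \emph{Parabolic systems}, North-Holland, 1969.

\bibitem[FS]{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem[FLS]{FLS} L. Flower, M.-C. Lee and F. Schulze, \emph{Uniqueness of Ricci flows from singular initial data}, arXiv:2611.06814.

\bibitem[FJM]{FJM} G. Friesecke, R. D. James and S. M\"uller, \emph{A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity}, Comm. Pure Appl. Math. \textbf{55} (2002), 1461--1506.

\bibitem[HZ]{HZ} W. He and Y. Zeng, \emph{The Calabi flow with rough initial data}, arXiv:1701.06943.

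\bibitem[HK]{HK} S. Hencl and P. Koskela, \emph{Lectures on mappings of finite distortion}, Lecture Notes in Math. 2096, Springer, 2014.

\bibitem[HW]{HW} T. Huang and C. Wang, \emph{Well-posedness for the heat flow of polyharmonic maps with rough initial data}, arXiv:1001.4488.

\bibitem[Ka]{Ka} H. Karcher, \emph{Riemannian center of mass and mollifier smoothing}, Comm. Pure Appl. Math. \textbf{30} (1977), 509--541.

\bibitem[KL]{KL} H. Koch and T. Lamm, \emph{Geometric flows with rough initial data}, Asian J. Math. \textbf{16} (2012), 209--236.

\bibitem[KT]{KT} H. Koch and D. Tataru, \emph{Well-posedness for the Navier--Stokes equations}, Adv. Math. \textbf{157} (2001), 22--35.

\bibitem[Ko]{Ko} B. Kotschwar, \emph{An energy approach to uniqueness for higher-order geometric flows}, arXiv:1501.00213.

\bibitem[LS]{LS} T. Lamm and M. Simon, \emph{Ricci flow of $W^{2,2}$-metrics in four dimensions}, arXiv:2109.08541.

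\bibitem[Mi]{Mi} J. Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem[Si]{Si} M. Simon, \emph{Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature}, Comm. Anal. Geom. \textbf{10} (2002), 1033--1074.

\bibitem[So]{So} V. A. Solonnikov, \emph{On boundary value problems for linear parabolic systems of differential equations of general form}, Trudy Mat. Inst. Steklov. \textbf{83} (1965), 3--163.

\bibitem[Ste]{Ste} E. M. Stein, \emph{Harmonic analysis}, Princeton University Press, 1993.

\bibitem[Str]{Str} J. Streets, \emph{The gradient flow of $\int_M|Rm|^2$}, J. Geom. Anal. \textbf{18} (2008), 249--271.

\bibitem[TY]{TY} P. M. Topping and H. Yin, \emph{Smoothing a measure on a Riemann surface using Ricci flow}, arXiv:2107.14686.

\end{thebibliography}

\end{document}
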